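# The threshold for Ramsey goodness of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuang and Wang proved that the cycle $C_n$ is $H$-good once $n\ge C|H|$. We show that the threshold is governed by the largest colour class of $H$ and a logarithmic term in $\chi(H)$, rather than by $|H|$. We determine it up to an absolute constant factor for every complete multipartite graph, and for all other graphs outside a narrow range of parameters. For almost all $H$ it is $\Theta(\log|H|)$. We also show that $n\ge(1+o(1))|H|$ suffices as $\chi(H)\to\infty$. Finally, we find the order of the threshold for bounded-degree trees, removing all dependence on $\chi(H)$ from a theorem of Montgomery, Pavez-Signé and Yan.

## 1. Introduction

Let $H$ be a graph with chromatic number $k$. Let $\sigma$ be the least size of a class in a proper $k$-colouring of $H$. Burr [3] observed that every connected graph $F$ on $n\ge\sigma$ vertices satisfies
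$$R(F,H)\ge(k-1)(n-1)+\sigma .$$
We call $F$ *$H$-good* if $R(F,H)$ equals the right-hand side. Burr proved that all sufficiently long cycles are $H$-good. Let $n_0(H)$ be the least integer, at least $3$, such that $C_n$ is $H$-good for every $n\ge n_0(H)$. Determining this threshold is stated as an open problem in [7].

### Previous results

- Allen, Brightwell and Skokan [1] conjectured that $n_0(H)\le k|H|$.
- Pokrovskiy and Sudakov [14] proved $n_0(K_{m_1,\dots,m_k})\le10^{60}m_k$ when the largest part satisfies $m_k\ge k^{22}$ (see [7, Corollary 3.2] for this form).
- Haslegrave, Hyde, Kim and Liu [7] proved $n_0(H)=O(|H|\log^4k)$. They suggested that $(1+o(1))|H|$ might suffice.
- Kuang and Wang [10] proved $n_0(H)=O(|H|)$, the best general bound so far. They noted that stars force the constant to be at least $2$.
- For cliques, Keevash, Long and Skokan [9] proved $n_0(K_k)=\Theta(\log k/\log\log k)$. A recent preprint [13] shows that $n_0(K_k)\le k$ for every $k\ge4$.

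### New results

Let $\mu=\mu(H)$ be the least possible size of the largest class, over all proper $k$-colourings of $H$ that have a class of size $\sigma$. For a complete multipartite graph, $\mu$ is the size of the largest part. Using natural logarithms, put
$$a=\frac{|H|}{k},\qquad \tau=\frac{\log k}{\log\big(2+(\log k)/a\big)} .$$
Note that $\sigma\le a\le\mu\le\alpha(H)$ and $\tau\le2\log k$.

**Theorem 1.** *For every $\varepsilon>0$ there is $C$ such that, for every graph $H$, the cycle $C_n$ is $H$-good whenever*
$$n\ge(1+\varepsilon)\mu\qquad\text{and}\qquad n\ge C(a+\tau).$$

**Theorem 2.** *Let $k\ge2$. Then $n_0(H)>\mu$. Moreover,*
$$n_0(H)=\Theta(\mu+\tau),$$
*with absolute implied constants, if $H$ is complete multipartite, or if $\mu\ge\log k$, or if $a\le(\log k)^{0.99}$. For all remaining graphs, $n_0(H)$ lies between $\Omega(\log k/\log\log k)$ and $O(\log k)$.*

Up to the values of the constants, Theorem 1 contains the upper bounds of [7], [9], [10] and [14], and its proof uses none of them. It also has the following consequences.

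1. Almost all graphs on $h$ vertices have $\alpha(H)=O(\log h)$ and $k=O(h/\log h)$. For them $n_0(H)=\Theta(\log h)$, whereas the previous bound was $O(h)$.
2. If $\chi(H)\ge k_0(\varepsilon)$, then $C_n$ is $H$-good for all $n\ge(1+\varepsilon)|H|$. This confirms the suggestion in [7] as $\chi(H)\to\infty$.
3. If $a+\tau=o(\mu)$, then $n_0(H)=(1+o(1))\mu$.

For trees of maximum degree at most $\Delta$, Montgomery, Pavez-Signé and Yan [12] proved that $C_{\Delta,k}\,\mu$ vertices suffice for $H$-goodness. This confirmed a conjecture of Balla, Pokrovskiy and Sudakov [2], who had treated trees with more than $13\Delta\mu$ leaves. We remove the dependence on $k$.

**Theorem 3.** *For every $\Delta$ there is $C(\Delta)$ such that, for every graph $H$, every tree with maximum degree at most $\Delta$ and at least $C(\Delta)\mu(H)$ vertices is $H$-good.*

This is tight up to $C(\Delta)$ for every $H$ with $k\ge2$; see Section 5.

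Theorem 1 follows from a structural statement. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. We write $N[S]$ for the set $S$ together with all its neighbours.

**Theorem 4.** *For every $\varepsilon>0$ there are $\delta\in(0,1)$ and $C$ with the following property. Let $m,n$ be positive integers with $n\ge Cm$. Let $G$ be a $C_n$-free graph on $N$ vertices, where $n\le N\le(n/m)^{n/C}$. Then at least one of the following holds.*

*(a) $G$ contains more than $(1+\delta)N/n$ pairwise anticomplete $m$-sets.*

*(b) Some set $S$ satisfies $|S|\ge(1-\varepsilon)n$ and $|N[S]|\le n-1$.*

### Method

From [9] we take the plan of covering the graph by "hubs" joined by matchings, together with two breadth-first search arguments. The hubs in [9] are dense and come from dependent random choice. Here the graph may have bounded degree, so we construct sparse hubs by counting anticomplete sets. Each hub carries a small dominating set of small radius, which is what gives the sharp term $\tau$. The exact conclusion (b) comes from an incidence-graph argument and the Hamiltonicity of expanders.

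## 2. Tools

We identify vertex sets with the subgraphs they induce. The complement of $G$ contains $K_{m_1,\dots,m_k}$ exactly when $G$ has pairwise anticomplete sets of sizes $m_1,\dots,m_k$. A graph $J$ is *$s$-joined* if it has no two anticomplete $s$-sets. In that case every $s$-set $S$ satisfies $|N[S]|>|J|-s$.

We use two results without proof. The second is needed only for Theorem 3.

**Theorem A** (Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [4]). *There is an integer $c_0\ge2$ such that every graph on $n\ge3$ vertices with the following two properties is Hamiltonian. First, $|N[X]\setminus X|\ge c_0|X|$ whenever $|X|<n/(2c_0)$. Second, any two disjoint sets of size at least $n/(2c_0)$ are joined by an edge.*

**Theorem B** (the bipartite case of [12, Theorem 1.1]). *For every $\Delta$ there is $c>0$ such that $R(T,K_{p,q})=n+p-1$ for every $n$-vertex tree $T$ of maximum degree at most $\Delta$ and all $1\le p\le q\le cn$.*

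### 2.1 Embedding in expanders

Lemma 5 is the method of Friedman and Pippenger [5] and Haxell [8], with the leaf-removal step of Glebov, Johannsen and Krivelevich (see [6] and [11, Section 3.1]). We include the proofs in the forms we need.

Fix integers $d\ge3$ and $s\ge1$. Let $R$ be a subgraph of a graph $F$, with maximum degree at most $d$. Put $c(x)=d-\deg_R(x)$ for $x\in V(R)$, and $c(x)=d-1$ otherwise. Call $R$ *extendable* if
$$g(S):=|N_F[S]\setminus V(R)|-\sum_{x\in S}c(x)\ge0\qquad\text{whenever }|S|\le2s.$$

**Lemma 5.** *Let $R$ be extendable.*

*(i) Suppose that every $s$-set has $|N_F[S]|>|R|+2ds$. If $v\in V(R)$ and $\deg_R(v)<d$, then a new leaf can be attached at $v$ so that the result is extendable.*

*(ii) Deleting a leaf of $R$ preserves extendability. So does adding an edge of $F$ between two vertices of $R$ of degree less than $d$.*

*Proof.* (i) Call $S$ tight if $|S|\le2s$ and $g(S)=0$. By hypothesis, tight sets have fewer than $s$ vertices. Since $g$ is submodular, the union of two tight sets is tight.

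Let $Y$ be the union of all tight sets avoiding $v$. Since $g(Y\cup\{v\})\ge0=g(Y)$ and $c(v)\ge1$, the vertex $v$ has a neighbour $w\notin V(R)\cup N[Y]$. Adding the leaf $w$ at $v$ changes $g(S)$ by $\mathbf 1_{v\in S}-\mathbf 1_{w\in N[S]}$. This is negative only if $v\notin S$ and $w\in N[S]$, and then $S$ was not tight.

(ii) Deleting a leaf $w$ attached at $v$ changes $g(S)$ by $\mathbf 1_{w\in N[S]}-\mathbf 1_{v\in S}\ge0$. Adding an edge only decreases $c$. ∎

**Lemma 6.** *Let $t\ge1$, and suppose that every $s$-set in a graph $J$ has $|N[S]|\ge t+3ds$. Then there is a set $Z$, with $|Z|<s$ and $|N_J[Z]|\le ds$, such that the following holds in $J-Z$. The subgraph with no vertices is extendable. Every rooted tree with at most $t$ vertices and maximum degree at most $d$ has an extendable copy rooted at any prescribed vertex.*

*Proof.* Take a largest set $Z$ with $|Z|\le3s$ and $|N[Z]|\le d|Z|$. The hypothesis gives $|Z|<s$. Every nonempty $S\subseteq V(J)\setminus Z$ with $|S|\le2s$ satisfies $|N_{J-Z}[S]|\ge d|S|+1$, since otherwise it could be added to $Z$. Hence every subgraph of $J-Z$ with at most one vertex is extendable. Every $s$-set in $J-Z$ has $|N_{J-Z}[S]|>t+2ds$, so Lemma 5(i) builds the tree leaf by leaf. ∎

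Put $D=c_0+2$.

**Lemma 7.** *Let $n\ge4Ds$, and let $J$ be $s$-joined and $C_n$-free. Then some set $Z$ satisfies $|N_J[Z]|\le Ds$ and $|J-Z|\le n-1$.*

*Proof.* We may assume $|J|\ge n$. Apply Lemma 6 with $d=D$ and $t=|J|-n+1$ to obtain $Z$. Suppose that $|J-Z|\ge n$. Delete from $J-Z$ an extendable path with $|J-Z|-n$ vertices (possibly none). Call the remaining $n$-vertex graph $F$.

For $|X|\le s$, extendability gives $|N_F[X]|\ge(D-1)|X|$, so $|N_F[X]\setminus X|\ge c_0|X|$. For $s<|X|<n/(2c_0)$, joinedness gives
$$|N_F[X]\setminus X|\ge n-2|X|\ge n/2\ge c_0|X|.$$
Also $s\le n/(2c_0)$. By Theorem A, $F$ is Hamiltonian, a contradiction. ∎

Call a graph *$(q,\ell,w)$-flexible* if it has the following property. Given $j\le q$, distinct vertices $x_1,y_1,\dots,x_j,y_j$, and integers $v_1,\dots,v_j\ge\ell$ with $\sum v_i\le w$, there are disjoint paths $P_1,\dots,P_j$ such that $P_i$ joins $x_i$ to $y_i$ and has exactly $v_i$ vertices.

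**Lemma 8.** *Let $U$ be an $s$-joined graph with $|U|\ge20ds$ and $2q\,\alpha(U)\le s$. Then $U$ has an induced subgraph $F$, with $|F|\ge|U|-2ds$, which is*
$$\big(q,\ 2\lceil\log_{d-1}s\rceil+2,\ |U|-10ds\big)\text{-flexible}.$$

*Proof.* While the current graph has a nonempty set $S$ with $|S|\le2s$ and $|N[S]|<d|S|+2q$, delete $N[S]$. The chosen sets are pairwise anticomplete, so there are at most $\alpha(U)$ of them. At any time, their union $S^*$ is anticomplete to the current graph, and at most $d|S^*|+s$ vertices have been deleted.

If $|S^*|$ ever reached $s$, then at the first such time $|S^*|<3s$, and at least $s$ vertices would remain. This contradicts joinedness. So the process ends with a graph $F$ with $|F|\ge|U|-2ds$, in which $|N_F[S]|\ge d|S|+2q$ whenever $1\le|S|\le2s$.

It follows that the edgeless graph on the given terminals is extendable in $F$. Lemma 5(i) applies in $F$ whenever $|R|\le|U|-5ds$. Put $h=\lceil\log_{d-1}s\rceil$, and join the pairs one at a time as follows.

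Attach a path with $v_i-2h-2$ edges at $x_i$. Attach a complete $(d-1)$-ary tree of depth $h$ at the end of this path, and another at $y_i$. Each of these trees has at most $2ds$ vertices, and at least $s$ vertices in its last level. So some edge joins the two last levels. Add that edge, and delete leaves from this component until only the $x_i$–$y_i$ path remains. This path has $v_i$ vertices.

By Lemma 5 the subgraph stays extendable, as it never has more than $\sum v_i+4ds\le|U|-6ds$ vertices. ∎

### 2.2 Breadth-first search

The next two arguments are from [9, Sections 2 and 3]. In a graph $J$, let $B_i$ be the ball of radius $i$ about a vertex. The *layers* are the sets $V_i=B_i\setminus B_{i-1}$. For $\beta>1$, the first $i$ with $|B_{i+1}|\le\beta|B_i|$ satisfies $i\le\log_\beta|J|$.

**Lemma 9.** *Let $\beta>1$, and let $W$ be a $C_n$-free graph with $|W|\le\beta^{n/3}$. Then some set $Y$ with $|Y|\ge|W|/(4\beta^2)$ contains no path on $n$ vertices.*

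*Proof.* Choose a ball $B_i$ as above. Keep either its even layers or its odd layers, whichever contain more vertices. Delete $B_{i+1}$ and repeat on the rest of the graph. The kept set $X$ has size at least $|W|/(2\beta)$. Each component of $X$ lies in a single layer, of depth at most $n/3$, of one of the searches. Apply the same procedure to $X$ to obtain $Y$.

Suppose that $z_1\dots z_n$ is a path in $Y$. It lies in one layer, of depth $j\ge1$, of a second-round search with root $y$. Let $X'$ be the component of $X$ containing $y$. The first-round search tree gives a $y$–$z_1$ path of some length $\ell\le2n/3$ whose interior avoids $X'$.

Follow this path from $y$ to $z_1$. Continue along $z_1z_2\dots$ for $n-\ell-j\ge0$ edges. Then return to $y$ in $j$ steps along the second-round search tree. The return path lies in $X'$, and it meets $z_1\dots z_n$ only at its first vertex. We obtain $C_n$, a contradiction. ∎

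**Lemma 10.** *Let $q\ge1$ be an integer and let $\beta>1$. A graph with $t\ge1$ vertices and at least $16\beta qt$ edges has a cycle of length between $2q$ and $2q+2\log_\beta t$.*

*Proof.* Pass to a bipartite subgraph of minimum degree at least $8\beta q$, and choose $B_i$ in it as above. Then $B_{i+1}$ spans at least $4\beta q|B_i|\ge4q|B_{i+1}|$ edges, all between consecutive layers. So for some $j\le i$, the set $V_j\cup V_{j+1}$ spans at least $2q|V_j\cup V_{j+1}|$ edges. It has a subgraph of minimum degree at least $2q$, and hence a path of length $2q$ with both ends in $V_j$. Close this path through the search tree, using at most $2j$ further edges. ∎

## 3. Proof of Theorem 4

Choose $0<\eta\le1/100$ with $8D\eta\le\min\{1,\varepsilon\}$. Put $\delta=\eta^4$ and $K=\lceil30/\delta\rceil$. Choose $\theta>0$ with $3\theta(2+\log_2K)\le1/20$. Finally, let $C$ be sufficiently large.

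Write $\lambda=n/m$, so that $C\le\lambda\le n$. Put $L=\lambda^{1/10}$ and $\beta=\lambda^\theta$. Let $\gamma=2^r$ be the power of two in $[\beta^3,2\beta^3)$. Since $K^r=\gamma^{\log_2K}$ and $C$ is large,
$$N\le\beta^{n/3},\qquad 32\beta^2/\delta<\gamma,\qquad 8\gamma^2K^r\le L.\tag{1}$$
Put
$$q=\lceil2L\rceil,\qquad \ell_1=\lceil4\log n\rceil,\qquad \ell_2=\Big\lceil\frac{24\log n}{\log\lambda}\Big\rceil,\qquad \rho=\frac{4\log N}{\log n}.$$
The bound on $N$ gives $\rho(\ell_2+1)\le104\log N/\log\lambda\le104n/C$. Since $L\le n^{1/10}$, it follows that
$$q\ell_1\le \frac{n}{2L},\qquad(\rho+2q)(\ell_2+1)+2q\ell_1\le n.\tag{2}$$

Let $f(U)$ be the maximum number of pairwise anticomplete $m$-subsets of $U$. Assume that (a) fails. Then for any pairwise anticomplete sets $U_i$,
$$\sum_i f(U_i)\le(1+\delta)N/n.\tag{3}$$
We will prove (b).

### Step 1. Hubs

A *hub* is a pair $(F,Q)$ of disjoint vertex sets such that:

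- $|F|\ge n/L$ and $|Q|=m$;
- $F$ is $(q,\ell_1,w)$-flexible for some integer $w\ge(1-\delta)|F|$;
- any two vertices of $F$ are joined by a path with at most $\ell_2$ vertices whose interior lies in $Q$.

**Claim 1.** *Every set $W$ of at least $\delta N$ vertices contains a hub.*

*Proof.* We first find a set on which $f$ is small. By Lemma 9, $W$ has a subset $Y$ with $|Y|\ge\delta N/(4\beta^2)$ and with no path on $n$ vertices.

The set $Y$ contains at least $|Y|/(4n)$ pairwise anticomplete sets of size $\min\{n,|Y|\}$. This is trivial if $|Y|<2n$. Otherwise, run depth-first search until exactly $n$ vertices are fully explored. All their other neighbours lie on the stack, which is a path and so has fewer than $n$ vertices. Remove the explored set and the stack, and repeat. This gives at least $\lfloor|Y|/(2n)\rfloor\ge|Y|/(4n)$ sets.

By (3), one of these sets, $J$, has $f(J)\le8N/|Y|$. So (1) gives
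$$f(J)<\gamma,\qquad n/\gamma\le|J|\le n.$$

Next we find $Q$. Put $\kappa=|J|/(2\gamma m)$, so that $\kappa\ge\lambda/(2\gamma^2)\ge\sqrt\lambda$. Starting from $J$, repeatedly delete $N[S]$, where $S$ is a nonempty set with $|S|\le m$ and $|N[S]|\le\kappa|S|$ in the current graph. The chosen sets are pairwise anticomplete. If all of $J$ were deleted, they would have total size at least $2\gamma m$. Grouping them into unions of size in $[m,2m)$ would then give $f(J)\ge\gamma$.

So a nonempty graph $J'$ remains, in which $|N[S]|>\kappa|S|$ whenever $1\le|S|\le m$. Let $Q$ consist of the first $m$ vertices of a breadth-first search in $J'$. It spans a tree of radius at most
$$\lceil\log m/\log\kappa\rceil\le2\log n/\log\lambda+1.$$
Put $U_0=N_{J'}[Q]\setminus Q$. Any two vertices of $U_0$ are joined through $Q$ by a path with at most $\ell_2$ vertices. Also $|U_0|\ge\kappa m/2\ge n/(4\gamma^2)$.

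Finally we find $F$. Put $u=\lfloor|U_0|/K^r\rfloor$. By (1), $u\ge n/L\ge m$. Suppose that, for each $1\le i\le r$, every subset of $U_0$ of size $K^iu$ contains two anticomplete sets of size $K^{i-1}u$. Splitting $r$ times gives $2^r=\gamma$ pairwise anticomplete $u$-sets, contrary to $f(J)<\gamma$.

Hence $U_0$ contains an $s$-joined set $U$ with $|U|=Ks$, for some $s\ge n/L$. Since $f(J)<\gamma$, we have $\alpha(U)<\gamma m$. Thus
$$2q\,\alpha(U)\le6L^2m\le n/L\le s.$$
Lemma 8 with $d=3$ gives a $(q,\ell_1,(K-30)s)$-flexible set $F\subseteq U$ with $|F|\ge(K-6)s$. Then $(F,Q)$ is a hub. ∎

Take a maximal family of vertex-disjoint hubs $(F_i,Q_i)$, $1\le i\le t$, with parameters $w_i$. Then $t\le LN/n$, so $tm\le\delta N$. By Claim 1, the sets $F_i$ cover at least $(1-2\delta)N$ vertices.

### Step 2. Clusters

Form an auxiliary graph on the hubs, joining $i$ and $j$ if $G$ has a matching of size $4q$ between $F_i$ and $F_j$. A *cluster* is the union of the sets $F_i$ over one component of this graph.

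**Claim 2.** *Every cluster has fewer than $(1+2\delta)n$ vertices.*

*Proof.* Otherwise, grow a subtree $\mathcal T$ of the auxiliary graph, one hub at a time, until its sets $F_i$ have total size at least $(1+2\delta)n$. It has at most $q$ hubs, and
$$\sum_{i\in\mathcal T}w_i\ge(1-\delta)(1+2\delta)n\ge n.$$
If $\mathcal T$ is a single hub, join the ends of an edge in it by a path on $n$ vertices. This gives $C_n$.

Otherwise, for each edge $ij$ of $\mathcal T$, choose two edges of $G$ between $F_i$ and $F_j$, with all chosen edges disjoint. This can be done greedily, since fewer than $4q$ vertices are used in total. Take a closed walk around $\mathcal T$ that traverses each edge twice, and use a different chosen edge for each traversal.

If hub $i$ has degree $d_i$ in $\mathcal T$, the walk specifies $d_i\le q$ disjoint pairs of terminals in $F_i$. Joining all these pairs by disjoint paths produces a single cycle. The paths in $F_i$ can cover any number of vertices in $[d_i\ell_1,w_i]$, and this interval is nonempty by (2). The lower ends sum to at most $2q\ell_1\le n$, and the upper ends sum to at least $n$. We obtain $C_n$, a contradiction. ∎

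**Claim 3.** *Every matching whose edges join different clusters has fewer than $\delta N$ edges.*

*Proof.* Suppose that $M$ is such a matching with at least $\delta N$ edges. Fewer than $4q$ of its edges join any given pair of hubs. So the number of pairs of hubs joined by $M$ is at least
$$\frac{\delta N}{4q}\ge\frac{\delta n}{4qL}\,t\ge16q\sqrt n\,t.$$
By Lemma 10, these pairs contain a cycle through at least $2q$ and at most $2q+\rho$ hubs. Choose one edge of $M$ for each edge of this cycle. This gives two distinct terminals in each of its hubs.

In all but $q$ of these hubs, join the terminals through $Q_i$. Say this uses $x$ vertices in total, so $x\le(2q+\rho)\ell_2$. In the other $q$ hubs, flexibility gives paths with any total number of vertices between $q\ell_1$ and $q(1-\delta)n/L\ge n$. By (2), the total $n-x$ is available. We obtain $C_n$, a contradiction. ∎

### Step 3. Cores

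Delete the vertices of a maximal matching of edges between different clusters. Then discard every cluster with fewer than $m$ vertices left, losing at most $tm\le\delta N$ further vertices. We obtain pairwise anticomplete sets $W_i$ with
$$m\le|W_i|\le(1+2\delta)n,\qquad\sum_i|W_i|\ge(1-5\delta)N.$$

The numbers $(1+2\delta)n\,f(W_i)-|W_i|$ are nonnegative, and by (3) their sum is at most $9\delta N$. If $f(W_i)\ge2$ or $|W_i|<(1-\eta)n$, then the corresponding number is at least $\eta n$. Such sets therefore contain at most $18\delta N/\eta=18\eta^3N$ vertices in total. Discard them too.

Each remaining $W_i$ is $m$-joined, so $\alpha(W_i)<2m$. Apply Lemma 8 to it with $s=4m$, $d=\lceil L\rceil+1$ and one pair of terminals. Here $10ds\le\delta n$ and $2\lceil\log_{d-1}s\rceil+2\le\ell_2$. We obtain a subset of size at least $(1-\delta)|W_i|$, which we call a *core*. The cores are disjoint and have the following properties.

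- Each core is $m$-joined and $(1,\ell_2,\lceil n/2\rceil)$-flexible.
- Each core has between $(1-2\eta)n$ and $2n$ vertices.
- The cores cover all but $(6\delta+18\eta^3)N\le\eta^2N$ vertices of $G$.

In particular, the number $p$ of cores satisfies $N/(4n)\le p\le2N/n$.

### Step 4. A nearly isolated core

From now on we work in the whole of $G$, including the vertices discarded above.

**Claim 4.** *For some core $A$, every matching between $A$ and $V(G)\setminus A$ has at most $\eta n$ edges.*

*Proof.* Otherwise, fix a larger such matching for each core. Write its edges as $x\,\phi(x)$, with $x$ in that core. Thus $\phi$ is defined on at least $p\eta n\ge\eta N/4$ vertices, and it is injective on each core.

By considering a uniformly random subset of $V(G)$, we find a set $P$ for which at least $\eta N/16$ vertices $x$ satisfy $x\notin P$ and $\phi(x)\in P$. Call these vertices $x$ *active*.

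Define a bipartite graph $\Gamma$ between the set of cores and $P$. Join a core $A$ to $v\in P$ in each of two cases:

- if $v\in A$, in which case put $\pi_A(v)=v$;
- if $v=\phi(x)$ for an active $x\in A$, in which case put $\pi_A(v)=x$.

Active vertices lie outside $P$. So $\pi_A$ is an injection from the $\Gamma$-neighbourhood of $A$ into $A$. Moreover,
$$e(\Gamma)\ge|P|-\eta^2N+\eta N/16\ge|P|+\eta N/20.$$

Delete the isolated vertices of $P$, and contract one edge at every other vertex of $P$. The contracted edges form disjoint stars centred at cores. The result is a loopless multigraph on $p$ vertices with at least $\eta N/20\ge16\sqrt n\,p$ edges. Either it has two parallel edges, or Lemma 10 gives a cycle of length at most $\rho+2$. In both cases, $\Gamma$ has a cycle through at most $\rho+2$ cores.

Let $A_1v_1A_2v_2\dots A_zv_z$ be a shortest cycle in $\Gamma$, with indices modulo $z$. Then $2\le z\le\rho+2$, and the cycle has no chord. So each $v_i$ lies in $A_i$, in $A_{i+1}$, or outside $A_1\cup\dots\cup A_z$. In the first two cases, $\pi_{A_i}(v_i)$ and $\pi_{A_{i+1}}(v_i)$ are adjacent in $G$. In the third case, both are adjacent to $v_i$. Let $z'$ be the number of indices of the third kind.

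Inside each $A_i$, join the distinct vertices $\pi_{A_i}(v_{i-1})$ and $\pi_{A_i}(v_i)$ by a path. Together with the links just described, these paths form a cycle of $G$. By flexibility, its length can be any integer between $z\ell_2+z'$ and $z\lceil n/2\rceil+z'$. The first number is at most $n$ by (2), and the second is at least $n$. We obtain $C_n$, a contradiction. ∎

Take this core $A$ and a maximal matching between $A$ and $V(G)\setminus A$. Let $X\subseteq A$ and $Y\subseteq V(G)\setminus A$ be the sets of its ends. Then $|X|=|Y|\le\eta n$ and $N_G[A\setminus X]\subseteq A\cup Y$.

The graph $J=G[A\cup Y]$ is $s$-joined for $s=m+|Y|\le2\eta n$. Lemma 7 gives a set $Z$ with $|N_J[Z]|\le2D\eta n$ and $|J-Z|\le n-1$. Put
$$S=A\setminus(X\cup N_J[Z]).$$
Then $N_G[S]\subseteq V(J)\setminus Z$, so $|N_G[S]|\le n-1$. Also $|S|\ge(1-3\eta-2D\eta)n\ge(1-\varepsilon)n$. Thus (b) holds, and Theorem 4 is proved. ∎

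## 4. Proof of Theorem 1

We may assume $\varepsilon\le1$. Let $\delta$ and $C'$ be given by Theorem 4 for $\varepsilon/2$, and let $C$ be much larger than $C'/\delta$. Take a proper colouring of $H$ with class sizes $\sigma=m_1\le\dots\le m_k=\mu$. Put $m=\lceil4a/\delta\rceil$ and $x=(\log k)/a$.

Using $\log(2+x)\le\sqrt{2+x}$, we have
$$\frac nm\ge\frac{C\delta}5\Big(1+\frac{x}{\log(2+x)}\Big)\ge\frac{C\delta}{10}\sqrt{2+x}\ge C'\sqrt{2+x}.$$
Hence $n\log(n/m)\ge\frac12C\tau\log(2+x)=\frac12C\log k$. Also $n\log(n/m)\ge n\ge2C'\log n$, because $n\ge C$. Therefore
$$kn\le(n/m)^{n/C'}.\tag{4}$$

We prove by induction on $j\le k$ that every $C_n$-free graph $G$ on $N=(j-1)(n-1)+m_1$ vertices has pairwise anticomplete sets of sizes $m_1,\dots,m_j$. The case $j=1$ is trivial. For $j\ge2$ we have $n\le N\le kn$, so Theorem 4 applies by (4).

If (b) holds, then $|S|\ge(1-\varepsilon/2)n\ge m_j$. The graph $G-N[S]$ has at least $(j-2)(n-1)+m_1$ vertices. Apply the induction hypothesis there, and add an $m_j$-subset of $S$.

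If (a) holds, the number of pairwise anticomplete $m$-sets exceeds
$$(1+\delta)(1-1/n)(j-1)\ge(1+\delta/2)(j-1)\ge j-1+\delta j/4.$$
On the other hand, $m_1+\dots+m_j\le aj$, so
$$\sum_{i\le j}\lceil m_i/m\rceil<j+aj/m\le j+\delta j/4.$$
Thus there are at least $\sum_{i\le j}\lceil m_i/m\rceil$ such $m$-sets. Grouping them gives the required sets.

The case $j=k$, together with Burr's lower bound, proves the theorem. ∎

## 5. Lower bounds and the proof of Theorem 2

The upper bounds in Theorem 2 follow from Theorem 1, since $a\le\mu$.

**The largest class.** *If $k\ge2$ and $2\le n\le\mu$, then no connected $n$-vertex graph $F$ is $H$-good.*

If $n\le\sigma$, then $R(F,H)\ge|H|\ge k\sigma>(k-1)(n-1)+\sigma$. If $n>\sigma$, take the disjoint union of $k-1$ copies of $K_{n-1}$ and one copy of $K_\sigma$. This graph is $F$-free. A copy of $H$ in its complement would give a $k$-colouring of $H$ with one class of size $\sigma$ and all classes of size at most $n-1<\mu$. That contradicts the definition of $\mu$.

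Hence $n_0(H)>\mu$. This settles the case $\mu\ge\log k$, and it shows that Theorem 3 is tight up to its constant.

**The logarithmic term.** We use a random construction, as in [9]. Let $n=n_0(H)>\mu$ and $N=2kn$. Suppose that $d\ge1$ satisfies $d^n\le k$, and that the complement of $G(N,d/N)$ contains $H$ with probability less than $1/2$.

The expected number of $n$-cycles is at most $d^n\le k$. So some outcome has an $H$-free complement and at most $3k\le kn$ cycles of length $n$. Deleting a vertex from each of them gives $R(C_n,H)>kn$. This is impossible, since $C_n$ is $H$-good and $\sigma<n$. So no such $d$ exists.

First let $H$ be complete multipartite, and suppose that $n\le\tau/9$. Take $d=100(n/a)^2$. Since $n/a\le(\log k)/a$, we have
$$\log d\le9\log\big(2+(\log k)/a\big),$$
and so $d^n\le k$. In particular $k\ge100^n\ge3n$, so every part of $H$ has at most $|H|/3$ vertices. Grouping the parts shows that $H$ contains $K_{b,b}$ with $b=\lceil ak/3\rceil$. The probability that $G(N,d/N)$ has two anticomplete $b$-sets is at most
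$$4^N e^{-db^2/N}\le4^Ne^{-100N/36}<1/2.$$
This is a contradiction, so $n_0(H)>\tau/9$.

Now let $H$ be arbitrary with $k$ large, and suppose that $n\le\log k/(3\log\log k)$. Take $d=4N\log N/(k-1)$. Then $d\le(\log k)^3$, so $d^n\le k$. The graph $H$ has a subgraph of minimum degree at least $k-1$, on $v$ vertices say. This subgraph appears in the complement with probability at most
$$N^v\exp\Big(-\frac dN\cdot\frac{(k-1)v}2\Big)=N^{-v}<1/2.$$
Hence $n_0(H)>\log k/(3\log\log k)$.

If $k$ is large and $a\le(\log k)^{0.99}$, then $\tau\le100\log k/\log\log k$, so $n_0(H)=\Omega(\tau)$. If $k$ is bounded, then $\tau=O(1)$. This completes the proof of Theorem 2. ∎

## 6. Trees: proof of Theorem 3

Put $d=\max\{\Delta,3\}$, $m=\mu(H)$ and $b=3dm$. Let $T$ be an $n$-vertex tree of maximum degree at most $d$, where $n/m$ is sufficiently large in terms of $d$.

We prove by induction on $k$ that every $T$-free graph on at least $(k-1)(n-1)+\sigma$ vertices has $k$ pairwise anticomplete sets of sizes $\sigma,m,\dots,m$. The case $k=1$ is trivial, and $k=2$ follows from Theorem B. Let $k\ge3$, and let $G$ be a counterexample. The cases $k-1$ and $k-2$ give:

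**(T1)** Every $m$-set $S$ has $|N[S]|\ge n$.

**(T2)** Any two anticomplete $m$-sets $S,S'$ have $|N[S\cup S']|\ge2n-1$.

Call $v$ a *$t$-root* of a graph $J$ if every rooted tree with at most $t$ vertices and maximum degree at most $d$ embeds in $J$ with its root at $v$. Lemma 6 gives:

**(R)** If every $s$-set in $J$ has $|N_J[S]|\ge t+3ds$, then fewer than $s$ vertices of $J$ fail to be $t$-roots.

For every integer $1\le x<n$, some edge of $T$ cuts off a subtree with between $x$ and $dx$ vertices. To see this, root $T$ at a leaf and take a deepest vertex with at least $x$ descendants, counting itself.

**Step 1. A neighbourhood of size close to $n$.** Since $G$ is $T$-free, (R) gives a set $U$ of size $\lfloor n/(6d)\rfloor$ with $|N[U]|<3n/2$. By (T2), $U$ is $m$-joined.

Split $T$ at an edge into trees of orders $t$ and $n-t$, where $20db\le t\le20d^2b$. Choose $U_1\subseteq U$ of size $t+b+m$. Since $n/m$ is large, this is possible, and $|U\setminus U_1|\ge2m$. By (R), $G[U_1]$ has at least $m$ vertices that are $t$-roots.

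Suppose that every $m$-set in $G-U_1$ has closed neighbourhood of size at least $n-t+b$ in $G-U_1$. Then $U\setminus U_1$ contains at least $m$ vertices that are $(n-t)$-roots of $G-U_1$. Since $U$ is $m$-joined, an edge joins roots of the two kinds. This gives a copy of $T$, a contradiction.

So there is an $m$-set $S$ for which $B=N_G[S]$ satisfies $|B\setminus U_1|<n-t+b$. Together with (T1), this gives
$$n\le|B|<n+2b+m,\qquad|B\cap U_1|>t-b.$$

**Step 2. Almost all of $B$ is cut off from the rest of $G$.** By (T2), every $m$-set in $G-B$ has closed neighbourhood of size at least $2n-1-|B|\ge n-3b$ in $G-B$. By (R), there is a set $Z$ of fewer than $m$ vertices of $G-B$ such that all other vertices of $G-B$ are $(n-4b)$-roots of $G-B$. Note that $|B\cup Z|<n+3b$.

Call a vertex of $B$ *closed* if all its neighbours lie in $B\cup Z$. Some edge of $T$ cuts off between $4b$ and $4db$ vertices. Since $G$ is $T$-free, it follows that every $4db$-root of $G[B]$ is closed.

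Apply (R) to the $m$-joined set $B\cap U_1$. We obtain a set $Q$ of at least $t-b-m$ closed vertices. By (T1), the closed neighbourhood of any $m$-subset of $Q$ misses fewer than $3b$ vertices of $B\cup Z$. Consequently, every $3b$-set $X\subseteq B$ satisfies $|Q\setminus N[X]|<m$. Hence
$$|N_{G[B]}[X]|\ge t-b-2m\ge4db+3d\cdot3b.$$
By (R) with $s=3b$, all but at most $3b$ vertices of $B$ are $4db$-roots of $G[B]$, and so are closed.

**Step 3. The contradiction.** Write $|B\cup Z|=n+p-1$, where $1\le p\le3b$. By Theorem B, the $T$-free graph $G[B\cup Z]$ has anticomplete sets $P$ and $P'$ of sizes $p$ and $5b$. All but at most $4b$ vertices of $B\cup Z$ are closed, so $P'$ contains $m$ closed vertices. Their closed neighbourhood in $G$ lies in $(B\cup Z)\setminus P$, which has $n-1$ vertices. This contradicts (T1). ∎

## 7. What remains open

We have not optimised the constants, and our results do not settle the explicit bound $n_0(H)\le k|H|$ of [1] for small $k$. For graphs that are not complete multipartite, Theorem 2 leaves a gap of at most a factor $O(\log\log k)$ in the range $(\log k)^{0.99}<a\le\mu<\log k$. We have also not determined the best dependence on $\Delta$ in Theorem 3.
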